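\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Sharp Threshold for Stochastic Flows with Strong Shear:\\ Set Attractors and Exact Rates of Escape}
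\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic flow of a planar Ornstein--Uhlenbeck process that rotates with a radius-dependent angular velocity $\rho(r)$. Chemnitz, Engel and Scheutzow found constants $K_1<K_2$ such that a weak set attractor exists if $|\rho'(r)|\le K_1r^3$ and, for sufficiently regular $\rho$, does not exist if $|\rho'(r)|\ge K_2r^3$. We close this gap. Under a mild bound on $\rho''$, a single constant $K_*\in[2^{-1/2},\infty)$ separates the two regimes. Below it, there is even a pull-back attractor. Above it, there is no weak attractor, and the radius of an escaping connected set asymptotically follows the equation $\dot r=(|\rho'(r)|/K_*)^{1/3}-r$. This yields exact rates of exponential growth and of blow-up. We also remove the monotonicity and second-derivative hypotheses from the known criteria for the loss of the attractor and of strong completeness.
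\end{abstract}

\section{Introduction}
The subject of this paper is the stochastic flow of the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dd X(t)=-X(t)\,\dd t-i\rho(|X(t)|)\,X(t)\,\dd t+\dd W(t)
\end{equation}
on $\mathbb C\cong\R^2$. Here $W=W_1+iW_2$ is a standard planar Brownian motion, and $\rho\in C^2([0,\infty),\R)$ satisfies $\rho'(0)=0$.

\subsection{Stochastic Flows and Cubic Shear}
The modulus of a single solution of \eqref{SDE} has the same law for every $\rho$. The flow $\varphi$, which moves all initial conditions with the same noise, is sensitive to the \emph{shear} $\rho'$. Chemnitz, Engel and Scheutzow \cite{CES} discovered that strong shear sends exceptional initial conditions to infinity, and that the critical order of growth of $\rho'$ is cubic. They proved the following.
\begin{itemize}
\item The flow is strongly complete if $|\rho(r)|\lesssim 1+r^{3/2-\eps}$, or if $\int^\infty(1\vee\sup_{[0,r]}|\rho'|)^{-1/3}\,\dd r=\infty$.
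\item It has a pull-back set attractor if $|\rho(r)|\lesssim1+r$, and a weak set attractor if $|\rho'(r)|\le K_1r^3$ for large $r$.
\item Suppose that, for large $r$, the function $|\rho'|$ is increasing and $|\rho''|\lesssim|\rho'|$. If $|\rho'(r)|\ge K_2r^3$ for large $r$, there is no weak set attractor. If also $\int^\infty|\rho'|^{-1/3}\,\dd r<\infty$, strong completeness fails.
\end{itemize}
The two constants come from different arguments, which produce values $K_1<1/51$ and $K_2>8$. Even for $\rho(r)=Kr^4/4$, these results do not show that there is a single transition as $K$ increases. We prove that there is, and we determine how fast sets grow beyond it.

\subsection{Main results}
Write $\rad(\cM)=\sup_{x\in\cM}|x|$ for the radius of a compact set $\cM$. Let $\tau^\star(\cM)$ be the first time at which a solution started in $\cM$ blows up, and let $\cR_t(\cM)$ be the radius of the image of $\cM$ at time $t$, with $\cR_t(\cM)=\infty$ for $t\ge\tau^\star(\cM)$. We say that $\cM$ \emph{escapes} if $\cR_t(\cM)\to\infty$ as $t\to\infty$; this includes blow-up. A \emph{continuum} is a compact connected set with more than one point.

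Our first two theorems assume
\begin{equation}
|\rho''(r)|\le C\big(|\rho'(r)|+r^3\big)\quad\text{for some $C$ and all large $r$}.\tag{Reg}\label{Reg}
\end{equation}
This holds for all polynomials. It is weaker than the bound on $\rho''$ in \cite{CES} and involves no monotonicity.

\begin{maintheorem}\label{thmA}
There is a constant $K_*\in[2^{-1/2},\infty)$ such that the following hold for every $\rho$ satisfying \eqref{Reg}.
\begin{enumerate}
\item[(a)] If
\begin{equation}
\limsup_{r\to\infty}\,r^{-3}|\rho'(r)|<K_*,\tag{Sub}\label{Sub}
\end{equation}
then $\varphi$ is strongly complete and has a pull-back set attractor $\mathcal A$. Moreover, $\E\exp(c\rad(\mathcal A)^2)<\infty$ for some $c>0$.
\item[(b)] If
\begin{equation}
\liminf_{r\to\infty}\,r^{-3}|\rho'(r)|>K_*,\tag{Super}\label{Super}
\end{equation}
then $\varphi$ has no weak set attractor.
\end{enumerate}
\end{maintheorem}

The constant is $K_*=v_*^{-3}$, where $v_*$ is the front speed of a parameter-free flow on a cylinder; see \eqref{vstar}. If the damping in \eqref{SDE} is $-aX$ and the noise is $\sigma W$, rescaling turns the threshold into $K_*a^3/\sigma^4$. For a quartic polynomial $\rho$ there is thus exactly one critical noise amplitude. Part (a) is proved in Section \ref{sec:upper} and part (b) in Section \ref{sec:lower}.

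The same constant governs the whole supercritical regime. Put $\tau_y=\inf\{t\ge0:\cR_t(\cM)\ge y\}$.

\begin{maintheorem}\label{thmB}
Assume \eqref{Reg} and \eqref{Super}, and let $b_*(r)=(|\rho'(r)|/K_*)^{1/3}-r$.
\begin{enumerate}
\item[(a)] The flow is strongly complete if and only if $\int^\infty|\rho'(r)|^{-1/3}\,\dd r=\infty$.
\item[(b)] Every continuum $\cM$ escapes with positive probability. Almost surely on that event,
\begin{equation}\label{law}
\tau_{j+1}-\tau_j=(1+o(1))\int_j^{j+1}\frac{\dd r}{b_*(r)}\qquad(j\in\mathbb N,\ j\to\infty),
\end{equation}
and $|\cR_t(\cM)-j|\le1$ on $[\tau_j,\tau_{j+1}]$ for all large $j$.
\end{enumerate}
\end{maintheorem}

Summing \eqref{law} gives the following rates, almost surely on the event of escape. If $|\rho'(r)|\sim Kr^3$ with $K>K_*$, then
\[
\lim_{t\to\infty}\frac1t\log\cR_t(\cM)=\Big(\frac K{K_*}\Big)^{1/3}-1 .
\]
If $|\rho'(r)|\sim Kr^\alpha$ with $\alpha>3$ and $K>0$, then $\tau^\star=\tau^\star(\cM)$ is finite and
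\[
\cR_t(\cM)\sim\Big[\frac{\alpha-3}3\Big(\frac K{K_*}\Big)^{1/3}(\tau^\star-t)\Big]^{-3/(\alpha-3)}\qquad\text{as }t\uparrow\tau^\star .
\]

Our last theorem dispenses with \eqref{Reg}, at the cost of constants that need not be optimal.

\begin{maintheorem}\label{thmC}
The following hold without any further regularity assumption on $\rho$.
\begin{enumerate}
\item[(a)] If $\rho(r)=\rho_1(r)+o(r^2)$ for a $C^1$-function $\rho_1$ with $\limsup_{r\to\infty}r^{-3}|\rho_1'(r)|<2^{-1/2}$, then all conclusions of Theorem \ref{thmA} (a) hold.
\item[(b)] There is a universal constant $K^*$ such that, if $|\rho'(r)|\ge K^*r^3$ for large $r$, then $\varphi$ has no weak set attractor. In that case $\liminf_{t\to\infty}t^{-1}\log\cR_t(\cM)>0$ with positive probability, for every continuum $\cM$.
\item[(c)] If $\int^\infty\big(\inf_{s\ge r}|\rho'(s)|\big)^{-1/3}\,\dd r<\infty$, then almost surely there are solutions with arbitrarily small blow-up times, and $\P(\tau^\star(\cM)<\infty)>0$ for every continuum $\cM$.
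\end{enumerate}
\end{maintheorem}

Part (a) turns the weak attractor of \cite[Theorem B (b)]{CES} into a pull-back attractor. With $\rho_1=0$ it extends both parts of \cite[Theorem A]{CES} to all $\rho(r)=o(r^2)$. Parts (b) and (c) remove the two auxiliary hypotheses from \cite[Theorem C]{CES}.

\subsection{The Speed of the Front}
The following heuristic explains the results. As observed in \cite{CES}, shear and noise balance near radius $r$ on the length scale $q=|\rho'(r)|^{-1/3}$ and the time scale $q^2$. On these scales, the flow resembles the system
\begin{equation}\label{model}
\dd\chi=p\,\dd s,\qquad\dd p=\re(e^{i\chi}\,\dd B)
\end{equation}
for an angle $\chi$ and a height $p$, with an additional downward drift $rq$. Under \eqref{model}, the top of the image of a horizontal circle rises at a deterministic speed $v_*$, by subadditivity. In the original units this suggests $\dot r=v_*/q-r=b_*(r)$.

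Subadditivity only justifies this as an upper bound. It replaces the evolving set again and again by the smallest centred disc that contains it, whereas the set itself may reach that radius only with a thin filament. The main work is to show that a filament advances as fast as a disc. We first wait until the noise has bent the filament into a sinusoidal wave that runs twice around the origin. Among $N$ equally spaced rotations of such a wave, any two together enclose a disc. Hence at most one of the $N$ copies can be behind that disc at any later time. By rotational symmetry, a given copy is behind with probability at most $1/N$.

\subsection{Outlook}
Three questions remain open. We do not know the numerical value of $K_*$. We do not decide whether an attractor exists when $|\rho'(r)|\sim K_*r^3$. Finally, we do not know whether Theorem \ref{thmA} holds with the same constant when \eqref{Reg} is dropped.

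\subsection{Related literature}
\emph{Shear-Induced Blow-up:} The closest work is \cite{CES}. Besides the model and the scaling, we take from it the use of rotating frames with pathwise integration by parts, the anchor point that keeps a connected set stretched, and the idea of a control that first lets the shear act and then applies a kick. The lower bound in \cite{CES} follows two points at a time. Our comparison of a continuum with a full disc replaces that step and is what makes the upper and lower bounds meet.

\emph{Strong Completeness for SDEs:} Li \cite{Li} gave a criterion in terms of moments of the derivative flow, and Li and Scheutzow \cite{LS} showed that smooth bounded coefficients do not suffice. The condition $|\rho|\lesssim1+r^{3/2-\eps}$ above comes from a pathwise theorem of Li and Ying \cite{LY}.

\emph{Linear Expansion of Stochastic Flows:} Ballistic growth of connected sets was established in \cite{CSS99,SS}, where lower bounds are obtained by repeatedly switching to a leading point. Linear upper bounds appear in \cite{CSS00}. Exact speeds are known for periodic incompressible planar flows, by Dolgopyat, Kaloshin and Koralov \cite{DKK}, and for planar isotropic Brownian flows, by van Bargen \cite{vB}. Subadditivity and enclosure by a contour are both central to \cite{DKK}. The contours there use stable manifolds, while ours consist only of two rotated copies of one curve.

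\emph{Attractors for Random Dynamical Systems:} Dimitroff and Scheutzow \cite{DS} obtained pull-back attractors, under a one-sided Lipschitz condition, when the inward drift exceeds an upper bound for the expansion speed. Theorem \ref{thmC} (a) follows the same principle after rescaling. The scheme of successive discs in Section \ref{sec:upper} is adapted from \cite{CES}, where it is credited to \cite{LMS}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains definitions, elementary estimates and the local coordinates. Section \ref{sec:cyl} constructs $v_*$. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds on the growth of sets. Each begins with a general criterion, which is then verified for \eqref{SDE}.

\section{Preliminaries}\label{sec:prelim}
We write $D_r=\{|x|\le r\}$. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes comparability up to such constants.

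\subsection{Local RDS and Random Attractors}
We work on two-sided Wiener space, with shifts $\theta_t$ and forward filtration $(\cF_t)$. Subtracting $W$ turns \eqref{SDE} into an ordinary differential equation. This defines a local random dynamical system (RDS) $\varphi(t,\omega,x)$ for every continuous path $\omega$; see \cite[Section 2]{CES}. We abbreviate $\varphi_{s,t}=\varphi(t-s,\theta_s\omega,\cdot)$ and $\varphi_t=\varphi_{0,t}$, and set $|\varphi_t(x)|=\infty$ from the blow-up time on. For compact $\cM$, the process $\cR_t(\cM)=\sup_{x\in\cM}|\varphi_t(x)|$ is adapted and continuous with values in $[0,\infty]$. The flow is \emph{strongly complete} if almost surely no solution started at time $0$ blows up.

A positive random variable $Z$ is \emph{tempered} if $\log^+Z(\theta_t\omega)=o(|t|)$ almost surely as $t\to\pm\infty$. A random compact set is tempered if its radius is. Let $\mathcal A$ be a non-empty random compact set, measurable with respect to the past, with $\varphi_t(\mathcal A(\omega))=\mathcal A(\theta_t\omega)$ almost surely for each $t\ge0$. It is a \emph{weak set attractor} if $\operatorname{dist}(\varphi_t(E),\mathcal A(\theta_t\omega))\to0$ in probability for every bounded set $E$. It is a \emph{pull-back set attractor} if $\operatorname{dist}(\varphi_{-t,0}(E(\theta_{-t}\omega)),\mathcal A(\omega))\to0$ almost surely for every tempered $E$. Here $\operatorname{dist}$ is the Hausdorff semi-distance, and both notions presuppose strong completeness.

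A pull-back set attractor is a weak one. If a weak set attractor exists, then $\cR_t(\cM)$ is bounded in probability as $t\to\infty$, so no compact set escapes with positive probability.

We quote two results. The second is needed only to pass from large continua to arbitrary ones in Theorems \ref{thmB} and \ref{thmC}.

\begin{theorem}[{\cite[Theorem 3.5]{FS}; see \cite[Section 2.3]{CES}}]\label{thm:abs}
Suppose that all solutions are global. Let $\hat R$ be tempered and measurable with respect to the past. Assume that for every tempered $E$, almost surely $\varphi_{-t,0}(E(\theta_{-t}\omega))\subseteq D_{\hat R(\omega)}$ for all large $t$. Then there is a pull-back set attractor, and it lies in $D_{\hat R}$.
\end{theorem}

\begin{lemma}[{\cite[Lemma B.1]{CES}}]\label{lem:sep}
Let $r|\rho'(r)|\to\infty$. For all $x_1\ne x_2$ and $R>0$ there is $T\ge0$ with $\P(|\varphi_T(x_1)|\le1,\ |\varphi_T(x_2)|\ge R)>0$.
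\end{lemma}

\subsection{Elementary Estimates}
\begin{lemma}\label{lem:basic}
The following hold, the first two for every $\omega$.
\begin{enumerate}
\item[(i)] If a closed path $\gamma$ has non-zero winding number about $x$, then $|\varphi_t(x)|\le\cR_t(\gamma)$. In particular, $\cR_t(D_r)=\cR_t(\partial D_r)$.
\item[(ii)] $\cR_t(D_r)\ge e^{-t}r$.
\item[(iii)] For fixed $x$, almost surely $|\varphi_t(x)|=\big|e^{-t}|x|+O_t\big|$ for all $t$, where $O_t=\int_0^te^{u-t}\,\dd\widetilde W(u)$ and $\widetilde W$ is a planar Brownian motion depending on $x$. Moreover,
\begin{equation}\label{OU}
\P\Big(\sup_{u\le t}|O_u|\ge y\Big)\le4e^{-y^2/(30t)}\qquad(0<t\le1,\ y>0).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Assume $\cR_t(\gamma)<\infty$. Distinct solutions never meet, so the winding number of $\varphi_s(\gamma)$ about $\varphi_s(x)$ is constant for $s\le t$ as long as $\varphi_s(x)$ exists. Thus $|\varphi_s(x)|\le\cR_s(\gamma)$, which also excludes blow-up.

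(ii) The drift has divergence $-2$. Before blow-up, $\varphi_t(D_r)$ therefore has area $e^{-2t}\pi r^2$.

(iii) Multiply the solution by $\exp(i\int_0^t\rho(|X|)\,\dd u-i\arg x)$. By L\'evy's characterization, the product is an Ornstein--Uhlenbeck process started at $|x|$. For \eqref{OU}, apply the exponential martingale inequality to both coordinates of $\int_0^te^u\,\dd\widetilde W(u)$, whose quadratic variations are at most $e^2t$.
\end{proof}

By (iii), a fixed solution is almost surely global, is $o(t)$, and visits $D_1$ at arbitrarily large times.

\begin{lemma}\label{lem:mart}
Let $(\xi_k)$ be adapted to a filtration $(\mathcal G_k)$, let $\nu$ be a stopping time, and let $a,\eps,C>0$. Suppose that on $\{k<\nu\}$,
\[
\E[\xi_{k+1}\mid\mathcal G_k]\le-\eps a,\qquad\E[e^{|\xi_{k+1}|/a}\mid\mathcal G_k]\le C.
\]
Then $\P(\sup_{n\le\nu}\sum_{k=1}^n\xi_k\ge u)\le e^{-cu/a}$ for all $u>0$, where $c=1\wedge(\eps/C)$.
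\end{lemma}
\begin{proof}
Since $e^{cx}\le1+cx+c^2e^{|x|}$, the process $\exp(ca^{-1}\sum_{k\le n\wedge\nu}\xi_k)$ is a supermartingale. Apply the maximal inequality.
\end{proof}

We shall compare radii with solutions of $\dot r=b(r)$, using steps of spatial size $q(r)$.

\begin{definition}[Admissible Pair]
A pair $(q,b)$ of $C^1$-functions on a half-line $[r^*,\infty)$ is \emph{admissible} if $q>0$ and, for some $C$,
\[
rq(r)\le C,\qquad|q'|\le Cq,\qquad C^{-1}\le q|b|\le C,\qquad|b'|\le C|b|.
\]
\end{definition}

For such a pair, $q$ and $b$ change by a bounded factor on intervals of bounded length, and $|b(r)|\ge cr$. If $b>0$, we write
\[
\Delta_R=\int_R^{R+1}\frac{\dd r}{b(r)},\qquad\text{so that}\quad\Delta_R\asymp q(R)\le C/R .
\]

\subsection{Local Coordinates}\label{sec:coord}
Given a radius $r$ and a length $q>0$, set
\[
\ell=\frac rq,\quad\mu=rq,\quad h_{r,q}(p)=q^2\big(\rho(r+qp)-\rho(r)\big),\quad B(s)=\frac1q\int_0^{q^2s}e^{i\rho(r)t}\,\dd W(t).
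\]
Then $B$ is a standard planar Brownian motion. For the solution $X$ started at $(r+qp_0)e^{-i\chi_0}$, define the \emph{height} $p$, the \emph{phase} $\chi$ and a complex process $V$ by
\begin{gather}
p(s)=\frac{|X(q^2s)|-r}q,\qquad\chi(s)=\chi_0+\int_0^sh_{r,q}(p(u))\,\dd u,\nonumber\\
X(q^2s)=q\,e^{-i\rho(r)q^2s-i\chi(s)}\,(\ell+V(s)).\label{frame}
\end{gather}
The exponential factor absorbs the rotation in \eqref{SDE}, so $\dd V=-(\mu+q^2V)\,\dd s+e^{i\chi}\,\dd B$. All integrands have finite variation. Integration by parts therefore gives, for all initial conditions simultaneously,
\begin{equation}\label{V}
V(s)=p_0-\mu s+e^{i\chi(s)}B(s)-\int_0^s\big(q^2V+ih_{r,q}(p)\,e^{i\chi}B\big)\,\dd u .
\end{equation}
Since $p=|\ell+V|-\ell$, for $|V|\le\ell/2$ we have
\begin{equation}\label{flat}
|p|\le|V|,\qquad0\le p-\re V\le|V|^2/\ell,\qquad|\arg(\ell+V)|\le2|V|/\ell .
\end{equation}
The limiting equation, on the cylinder $(\R/2\pi\mathbb Z)\times\R$, is
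\begin{equation}\label{cyl}
\dd\chi=h(p)\,\dd s,\qquad\dd p=-\mu\,\dd s+\re(e^{i\chi}\,\dd B).
\end{equation}
For Lipschitz $h$, the pair $(\chi,p-\re(e^{i\chi}B))$ solves an ordinary differential equation with a locally Lipschitz right-hand side of linear growth. Hence \eqref{cyl} generates a global flow of homeomorphisms, which depends continuously on $h$.

\begin{lemma}\label{lem:limit}
Let $r_n\to\infty$ and $r_nq_n\to\mu<\infty$, and let $h_{r_n,q_n}$ converge locally uniformly to a Lipschitz function $h$. Drive all the systems \eqref{V} by the same $B$, and fix $T>0$. Almost surely, the solutions with $p_0=0$ exist on $[0,T]$ for large $n$, and their heights converge to those of \eqref{cyl}, uniformly in $s\le T$ and $\chi_0$.
\end{lemma}
\begin{proof}
By \eqref{V}, the pair $(\chi,V-e^{i\chi}B)$ solves an ordinary differential equation. As $q_n\to0$ and $\ell_n\to\infty$, its right-hand side converges locally uniformly, by \eqref{flat}, to the one with $q=0$, $p=\re V$ and the function $h$. The limit is locally Lipschitz with linear growth, and taking real parts gives \eqref{cyl}. Gronwall's inequality completes the proof.
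\end{proof}

\section{The Front Speed on the Cylinder (Definition of $K_*$)}\label{sec:cyl}
For the solutions of \eqref{cyl} started on the circle $\{p=0\}$, put
\[
M^{h,\mu}_T=\max_{\chi_0}\big(p(T)+\mu T\big),\qquad\overline M{}^{h,\mu}_T=\max_{s\le T}\max_{\chi_0}|p(s)+\mu s|.
\]

\begin{lemma}\label{lem:moment}
If $h$ is $1$-Lipschitz, then $\E M_T^{h,\mu}\le2^{1/6}T+2$. Moreover, $\E(\overline M{}_T^{h,\mu})^2$ is bounded by a constant depending only on $T$.
\end{lemma}
\begin{proof}
Let $\kappa=2^{1/3}$ and $\lambda=\sqrt\kappa$. We claim that, for either sign,
\begin{equation}\label{expmom}
\E\max_{\chi_0}e^{\pm\lambda(p(T)+\mu T)}\le9e^{\kappa T}.
\end{equation}
By mollification and Fatou's lemma, we may assume that $h$ is smooth with bounded derivatives. Fix $\chi_0$ and write $e^{i\chi}\,\dd B=\dd\beta_1+i\,\dd\beta_2$. Then $\beta_1,\beta_2$ are independent Brownian motions and $p(s)+\mu s=\beta_1(s)$. The derivatives $P=\partial p/\partial\chi_0$ and $Q=\partial\chi/\partial\chi_0$ satisfy
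\[
\dd P=-Q\,\dd\beta_2,\qquad\dd Q=kP\,\dd s,\qquad P(0)=0,\quad Q(0)=1,
\]
where $k=h'(p)$ is a function of $\beta_1$ and $|k|\le1$. Let $x,y,z$ be the conditional expectations of $P^2,PQ,Q^2$ given $\beta_1$. They solve $\dot x=z$, $\dot y=kx$, $\dot z=2ky$. As $\kappa^3=2$, the function $\Phi=x+\kappa|y|+z/\kappa$ satisfies $\dot\Phi\le\kappa\Phi$ almost everywhere, and $\Phi(0)\le1$. Hence $\E[\,|P(T)|\mid\beta_1]\le e^{\kappa T/2}$.

The maximum of a function on the circle is at most its mean plus its total variation. So the left-hand side of \eqref{expmom} is at most
\[
\int_0^{2\pi}\E\Big[\Big(\frac1{2\pi}+\lambda|P(T)|\Big)e^{\pm\lambda\beta_1(T)}\Big]\dd\chi_0\le\big(1+2\pi\lambda e^{\kappa T/2}\big)e^{\kappa T/2}\le9e^{\kappa T}.
\]
Jensen's inequality now gives $\E M_T^{h,\mu}\le\lambda T+\lambda^{-1}\log9\le\lambda T+2$. The second assertion follows from \eqref{expmom} and Doob's inequality for the submartingale $\max_{\chi_0}|p(s)+\mu s|$.
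\end{proof}

Write $M_t$ for $M_t^{h,\mu}$ in the case $h(p)=p$, $\mu=0$, that is, for \eqref{model}. Define
\begin{equation}\label{vstar}
v_*=\inf_{t>0}\frac{\E M_t}t,\qquad K_*=v_*^{-3}.
\end{equation}
We have $\E M_t\ge\E p(t)=0$, so Lemma \ref{lem:moment} gives $0\le v_*\le2^{1/6}$. Thus $K_*\in[2^{-1/2},\infty]$. Finiteness of $K_*$ is proved in Section \ref{sec:proofs} and is not used before then.

\begin{lemma}\label{lem:speed}
Let $h_a(p)=ap$.
\begin{enumerate}
\item[(i)] For $a\ne0$ and every $\mu$, the variable $M_T^{h_a,\mu}$ has the law of $|a|^{-1/3}M_{|a|^{2/3}T}$.
\item[(ii)] $M_t/t\to v_*$ in $L^1$ as $t\to\infty$.
\item[(iii)] $\limsup_{T\to\infty}\sup_{|a|\le1,\,\mu}\,T^{-1}\E M_T^{h_a,\mu}\le v_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The substitution $(\chi,p,\dd B)\mapsto(\chi+a\mu s^2/2,\ p+\mu s,\ e^{-ia\mu s^2/2}\,\dd B)$ removes $\mu$. The substitution $(\chi,B)\mapsto(-\chi,\bar B)$ changes the sign of $a$. Brownian scaling with length unit $|a|^{-1/3}$ reduces $|a|$ to $1$.

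(ii) Equation \eqref{model} is invariant under $(\chi,p,\dd B)\mapsto(\chi-ys,\ p-y,\ e^{iys}\,\dd B)$. So the maximal height at time $S$ of the solutions started on $\{p=y\}$ has the law of $y+M_S$. This is also the maximal height of the solutions started in $\{p\le y\}$. Indeed, the final height has no local maximum as a function of the initial point, since the flow map is a homeomorphism. It also tends to $-\infty$ as $p_0\to-\infty$, because Gronwall's inequality gives $1+|p_0|\le C(\omega)(1+|p(s)|)$ for $s\le S$.

By the Markov property, it follows that for $t=nS+u$ with $0\le u<S$,
\[
M_t\le M^{(1)}+\dots+M^{(n)}+M',
\]
where the $M^{(k)}$ are independent copies of $M_S$ and $M'$ is a copy of $M_u$. The law of large numbers and Lemma \ref{lem:moment} give $\E(M_t/t-\E M_S/S)^+\to0$. Since $S$ is arbitrary, $\E(M_t/t-v_*)^+\to0$. As $\E(M_t/t-v_*)\ge0$, the expectation of the negative part tends to zero too.

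(iii) For $t\le1$, part (i) with $a=t^{3/2}$, $T=1$ and Lemma \ref{lem:moment} give $\E M_t\le C\sqrt t$. Together with (ii) and Lemma \ref{lem:moment}, this yields $\E M_t\le(v_*+\eps)t+C_\eps\sqrt t$ for all $t$ and each $\eps>0$. By (i), $\E M_T^{h_a,\mu}\le(v_*+\eps)T+C_\eps\sqrt T$ for $0<|a|\le1$. For $a=0$, we have $M_T^{h_0,\mu}=|B(T)|$.
\end{proof}

\section{Existence of a Pull-Back Attractor (Proof of Theorems \ref{thmA}~(a) and \ref{thmC}~(a))}\label{sec:upper}

\subsection{General Criterion}
Let $(q,b)$ be admissible and $T,H>0$. Let $\sigma_r$ be the minimum of $Tq(r)^2$ and the first time at which $\varphi_t(\partial D_r)$ is not contained in the annulus $\{||x|-r|<Hq(r)\}$. We call $(q,b)$ an \emph{upper pair} if $T,H$ and $\eps>0$ can be chosen so that
\begin{equation}\label{U}
\E\big[\cR_{\sigma_r}(D_r)-r-b(r)\,\sigma_r\big]\le-\eps\,q(r)\quad\text{for all large }r .
\end{equation}

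\begin{lemma}\label{lem:upper}
Let $(q,b)$ be an upper pair.
\begin{enumerate}
\item[(i)] If $b>0$ and $\eta\in(0,1)$, there is $c>0$ such that for all large $R$,
\[
\P\Big(\sup_{t\le(1-\eta)\Delta_R}\cR_t(D_R)\ge R+1\Big)\le e^{-cR}.
\]
\item[(ii)] If $b(r)=-\delta r$ with $\delta\in(0,1]$, then all conclusions of Theorem \ref{thmA} (a) hold.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1 -- Successive Discs:} Set $t_0=0$, $r_0=R$ and
\[
t_{k+1}=t_k+\sigma_{r_k}(\theta_{t_k}\omega),\qquad r_{k+1}=\rad\big(\varphi_{t_k,t_{k+1}}(D_{r_k})\big).
\]
Stop at the first index $\nu$ with $t_\nu>\bar t$ or $r_\nu>\bar r$, where $(\bar t,\bar r)=(\Delta_R,R+1)$ in case (i) and $(\bar t,\bar r)=(1,2R)$ in case (ii). Lemma \ref{lem:basic} gives $r_k\ge e^{-t_k}R$, $|r_{k+1}-r_k|\le Hq(r_k)$ and
\begin{equation}\label{dom}
\cR_t(D_R)\le r_k+Hq(r_k)\qquad(t_k\le t\le t_{k+1}).
\end{equation}
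For $k<\nu$ we thus have $r_k\in[R-C,R+1]$ in case (i). In case (ii) we have $r_k\in[R/e,2R]$ and $q(r)\asymp1/r$. In both cases $q(r_k)\asymp q(R)$. The index $\nu$ is finite: the drift is locally bounded and $W$ is uniformly continuous on $[0,2]$, so for fixed $\omega$ and $R$ the step durations are bounded away from zero.

Let $G$ be a primitive of $1/|b|$ and put $\xi_{k+1}=G(r_{k+1})-G(r_k)-\operatorname{sgn}(b)(t_{k+1}-t_k)$. Since $G''=O(q)$,
\[
\xi_{k+1}=\frac{r_{k+1}-r_k-b(r_k)(t_{k+1}-t_k)}{|b(r_k)|}+O(q(R)^3).
\]
Hence $|\xi_{k+1}|\le Cq(R)^2$. By \eqref{U} and the strong Markov property, $\E[\xi_{k+1}\mid\cF_{t_k}]\le-cq(R)^2$ on $\{k<\nu\}$. Lemma \ref{lem:mart} shows that, with probability at least $1-\exp(-cu/q(R)^2)$,
\begin{equation}\label{barrier}
G(r_k)\le G(R)+\operatorname{sgn}(b)\,t_k+u\qquad\text{for all }k\le\nu .
\end{equation}

\textbf{Step 2 -- Proof of (i):} Take $u=\eta\Delta_R/2$, so that \eqref{barrier} fails with probability at most $e^{-cR}$. Suppose it holds. If $k\le\nu$ and $t_k\le(1-\eta)\Delta_R$, then $G(r_k)\le G(R+1)-\eta\Delta_R/2$, and so $r_k\le R+1-c\eta$. For large $R$ this gives $k<\nu$ and $r_k+Hq(r_k)<R+1$. Now apply \eqref{dom}.

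\textbf{Step 3 -- Contraction in Unit Time:} In case (ii), take $G=\delta^{-1}\log r$ and $u=1/4$. With probability at least $1-e^{-cR^2}$, we get $r_k\le Re^{\delta(1/4-t_k)}$ for all $k\le\nu$, and in particular $t_\nu>1$. Put $\lambda=e^{-\delta/2}$. We claim that on this event, for large $R$,
\begin{equation}\label{unit}
\varphi_{0,1}(D_R)\subseteq D_{\lambda R},\qquad\varphi_{s,t}(D_{R/3})\subseteq D_{2R}\quad(0\le s\le t\le1).
\end{equation}
The first inclusion follows from \eqref{dom}, since each step lasts $O(R^{-2})$. For the second, let $s\in[t_k,t_{k+1}]$. During this step, the image of $\partial D_{r_k}$ stays outside $D_{R/3}$, because $r_k\ge R/e$. At time $s$ it therefore still winds once around each point of $D_{R/3}$. By Lemma \ref{lem:basic} (i), solutions started in $D_{R/3}$ at time $s$ obey the bound in \eqref{dom} until $t_{k+1}$, and then lie in $D_{r_{k+1}}$. They consequently obey it in all later steps, which proves \eqref{unit}.

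\textbf{Step 4 -- The Absorbing Set:} Let $Z$ be the least positive integer such that \eqref{unit} holds for all integers $R\ge Z$. Then $\P(Z>n)\le Ce^{-cn^2}$. For all $x$ and $0\le s\le t\le1$,
\[
|\varphi_{0,1}(x)|\le\lambda|x|+Z,\qquad|\varphi_{s,t}(x)|\le6|x|+2Z.
\]
Write $Z_j=Z\circ\theta_j$ and split an arbitrary time interval at the integers. With $C_1=36\lambda^{-2}$ we obtain, almost surely for all $s\le t$ and all $x$,
\begin{equation}\label{affine}
|\varphi_{s,t}(x)|\le C_1\lambda^{t-s}|x|+C_1\sum_{j\in\mathbb Z,\ j\le t}\lambda^{t-j}Z_j .
\end{equation}
By the Borel--Cantelli lemma, $Z_j=O(1+|j|)$ almost surely. So the shift-invariant event that no solution blows up, whatever its starting time, has full measure. We restrict to it and set
\[
\hat R=1+\sup_{t\ge0,\ x}\big(|\varphi_{-t,0}(x)|-C_1\lambda^t|x|\big).
\]
By continuity, this variable is measurable with respect to the past. By \eqref{affine}, $\hat R(\theta_t\omega)=O(1+|t|)$, so it is tempered. The disc $D_{\hat R}$ absorbs every tempered set by construction, and Theorem \ref{thm:abs} applies. Finally, $\hat R\le1+C_1\sum_{j\ge0}\lambda^jZ_{-j}$, so Jensen's inequality gives $\E e^{c\hat R^2}<\infty$ for small $c$.
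\end{proof}

\subsection{Contraction Estimate}
\begin{lemma}\label{lem:checkU}
Let $(q,b)$ be admissible. Suppose that every sequence $r_n\to\infty$ has a subsequence along which $h_{r_n,q(r_n)}$ converges locally uniformly to a $1$-Lipschitz function. Let $v=v_*$ if all these limits are linear, and $v=2^{1/6}$ otherwise. If
\[
\liminf_{r\to\infty}\,q(r)(b(r)+r)>v,
\]
then $(q,b)$ is an upper pair.
\end{lemma}
\begin{proof}
Choose $\eps>0$ such that the limit inferior is at least $v+4\eps$. By Lemma \ref{lem:speed} (iii) or Lemma \ref{lem:moment}, there is $T\ge1$ with $\E M_T^{h,\mu}\le(v+\eps)T$ for all limits $h$ and all $\mu$. The variable
\[
Y_r=\big(\cR_{\sigma_r}(D_r)-r-b(r)\sigma_r\big)/q(r)
\]
satisfies $|Y_r|\le H+CT$. Take a sequence of radii along which $\E Y_r$ tends to its limit superior, $h_{r,q(r)}\to h$, $rq\to\mu$ and $q(b+r)\to w\ge v+4\eps$. Use the coupling of Lemma \ref{lem:limit} and write $\overline M=\overline M{}_T^{h,\mu}$. On $\{\overline M<H-\mu T\}$ we eventually have $\sigma_r=Tq(r)^2$, and $Y_r\to M_T^{h,\mu}-wT$. Therefore
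\[
\limsup_{r\to\infty}\E Y_r\le-3\eps T+\E\big[(H+CT+\overline M)\,;\ \overline M\ge H-CT\big].
\]
By the second moment bound of Lemma \ref{lem:moment}, the last term tends to zero as $H\to\infty$, uniformly in $h$ and $\mu$. This proves \eqref{U} for large $H$.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} (a) and \ref{thmC} (a)}
\begin{proof}
For Theorem \ref{thmA} (a), set $\rho_1=\rho$ and $v=v_*$. For Theorem \ref{thmC} (a), set $v=2^{1/6}$. In either case there are $K>0$ and $\delta\in(0,1)$ such that $|\rho_1'(r)|\le Kr^3$ for large $r$ and $(1-\delta)K^{-1/3}>v$. The pair
\[
q(r)=K^{-1/3}/r,\qquad b(r)=-\delta r
\]
is admissible, with $q(b+r)=(1-\delta)K^{-1/3}$.

The contribution of $\rho_1$ to $h_{r,q}$ vanishes at $0$, and its derivative is at most $(1+qp/r)^3$ in modulus. The contribution of $\rho-\rho_1$ is $q^2o(r^2)=o(1)$, locally uniformly in $p$. By the Arzel\`a--Ascoli theorem, the compactness hypothesis of Lemma \ref{lem:checkU} holds. In the setting of Theorem \ref{thmA} (a), condition \eqref{Reg} also gives $h_{r,q}''(p)=q^4\rho''(r+qp)=O(1/r)$, so all limits are linear. Thus $(q,b)$ is an upper pair, and Lemma \ref{lem:upper} (ii) applies.
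\end{proof}

\section{Expansion and Blow-up (Proof of Theorems \ref{thmA}~(b), \ref{thmB} and \ref{thmC}~(b),~(c))}\label{sec:lower}

\subsection{General Criterion}
We call an admissible pair $(q,b)$ with $b>0$ a \emph{lower pair} if there are $T,H,L,\eps>0$ with the following property. For all large $r$, with $q=q(r)$, every continuum $\cM$ that meets both $\partial D_r$ and $\partial D_{r-Lq}$ satisfies
\begin{equation}\label{L}
\E\big[(\cR_{Tq^2}(\cM)-r)\wedge Hq\big]\ge b(r)\,Tq^2+\eps q .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $(q,b)$ be a lower pair and $\eta\in(0,1]$. There is $c>0$ such that the following holds for all large $R$. If a continuum $\cM$ has radius $R$ and meets $D_{R/2}$, then with probability at least $1-e^{-cR}$,
\[
\tau_{R+1}\le(1+\eta)\Delta_R\qquad\text{and}\qquad\cR_t(\cM)>R-1\ \text{ for all }t\le\tau_{R+1}.
\]
\end{lemma}
\begin{proof}
Fix an anchor $x_0\in\cM\cap D_{R/2}$. Set $t_0=0$, $r_0=R$ and
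\[
t_{k+1}=t_k+Tq(r_k)^2,\qquad r_{k+1}=\cR_{t_{k+1}}(\cM)\wedge\big(r_k+Hq(r_k)\big).
\]
Stop at the first index $\nu$ at which one of the following holds:
\begin{equation}\label{stop}
\cR_{t_\nu}(\cM)\ge R+1,\quad r_\nu\le R-\tfrac12,\quad t_\nu\ge(1+\tfrac\eta2)\Delta_R,\quad|\varphi_{t_\nu}(x_0)|\ge R-1.
\end{equation}
For $k<\nu$ we have $r_k\in[R-\frac12,R+1]$. Hence $\nu\le C/q(R)$ and, for large $R$, $t_\nu\le(1+\eta)\Delta_R\le1$. Also, for $k<\nu$ the set $\varphi_{t_k}(\cM)$ is a continuum of radius at least $r_k$ that meets $D_{R-1}$. So \eqref{L} applies to it with $r=r_k$.

Let $G$ be a primitive of $1/b$ on $[R-1,R+2]$, extended to a $C^1$-function that is affine on either side of this interval. Put $\xi_{k+1}=t_{k+1}-t_k-G(r_{k+1})+G(r_k)$. Then $G'\asymp q(R)$ and
\[
\xi_{k+1}=-\frac{r_{k+1}-r_k-b(r_k)Tq(r_k)^2}{b(r_k)}+O\big(q(R)\,|r_{k+1}-r_k|^2\big).
\]
The ratio $(r_{k+1}-r_k)/q(r_k)$ is at most $H$. Given $\cF_{t_k}$, it has a uniformly Gaussian lower tail, by Lemma \ref{lem:basic} (iii) applied to one point of modulus $r_k$. Lemma \ref{lem:mart} thus applies with $a=q(R)^2$. Take
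\[
u=\min\big\{\eta\Delta_R/2,\ G(R)-G(R-\tfrac12)\big\}\asymp q(R).
\]
Outside an event of probability $e^{-cR}$, we obtain $G(r_\nu)-G(R)>t_\nu-u$. This excludes the second alternative in \eqref{stop}, and shows that the third implies the first. The fourth has probability at most $Ce^{-cR^2}$ by \eqref{OU}. Outside these events, $\tau_{R+1}\le t_\nu$.

If the radius falls to $R-1$ during step $k<\nu$, then a given point of modulus $r_k$ loses at least $\frac12$ in modulus within time $Tq(r_k)^2$. By \eqref{OU}, the probability that this happens in some step is at most $Cq(R)^{-1}\exp(-c/q(R)^2)$. Adding the three bounds and decreasing $c$ proves the lemma.
\end{proof}

For a continuum $\cM$ and $y\ge\rad(\cM)$, let $E_y(\eta)$ be the event that $\tau_y<\infty$, that $\tau_{y+1}-\tau_y\le(1+\eta)\Delta_y$, and that $\cR_t(\cM)>y-1$ on $[\tau_y,\tau_{y+1}]$.

\begin{corollary}\label{cor:escape}
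Let $(q,b)$ be a lower pair, and choose $\kappa>0$ with $b(r)\ge2\kappa r$.
\begin{enumerate}
\item[(i)] Let $\cM$ be a continuum of radius $R$ that meets $D_{R/4}$. With probability tending to $1$ as $R\to\infty$, uniformly in $\cM$,
\[
\cR_t(\cM)\ge Re^{\kappa t}-2\ \text{ for all }t\ge0\qquad\text{and}\qquad\tau^\star(\cM)\le2\int_R^\infty\frac{\dd r}{b(r)}.
\]
In particular, there is no weak set attractor.
\item[(ii)] Let $\cM$ be any continuum and $\eta\in(0,1]$. Almost surely on the event of escape, $E_j(\eta)$ occurs for all large integers $j$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fix $x_0\in\cM$ and let $F_y=\{\tau_y<\infty,\ |\varphi_{\tau_y}(x_0)|\le y/2\}$. Lemma \ref{lem:lower} and the strong Markov property give, for large $y$,
\begin{equation}\label{FE}
\P\big(F_y\setminus E_y(\eta)\big)\le e^{-cy}.
\end{equation}

(i) Choose $x_0\in D_{R/4}$. By Lemma \ref{lem:basic} (iii) and \eqref{FE}, the following event has probability tending to $1$: we have $|\varphi_t(x_0)|\le\frac12Re^{\kappa t}$ for all $t$, and none of the events $F_{R+j}\setminus E_{R+j}(1)$, $j\ge0$, occurs. Work on this event. If $E_R(1),\dots,E_{R+j-1}(1)$ occur, then
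\[
\tau_{R+j}\le2\int_R^{R+j}\frac{\dd r}{b(r)}\le\frac1\kappa\log\frac{R+j}R .
\]
So $F_{R+j}$ occurs, and hence so does $E_{R+j}(1)$. By induction this holds for all $j$. For $t\in[\tau_{R+j},\tau_{R+j+1}]$ we get $\cR_t(\cM)>R+j-1\ge Re^{\kappa t}-2$. Since $\tau^\star(\cM)=\lim_j\tau_{R+j}$, both assertions follow.

(ii) By \eqref{FE} and the Borel--Cantelli lemma, it suffices to show that, almost surely on escape, $F_j$ occurs for all large $j$. If $\tau^\star(\cM)<\infty$, this holds because the solution from $x_0$ is bounded on $[0,\tau^\star(\cM)]$.

Suppose that $\cM$ escapes without blow-up. The solution from $x_0$ returns to $D_1$ at arbitrarily large times. So the stopping time $\inf\{t:\cR_t(\cM)\ge n,\ |\varphi_t(x_0)|\le1\}$ is finite for each $n$. Apply (i) at this time and let $n\to\infty$. This shows that $\liminf_t t^{-1}\log\cR_t(\cM)\ge\kappa$ almost surely on the event considered. Thus $\tau_j=O(\log j)$ and $|\varphi_{\tau_j}(x_0)|=o(j)$.
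\end{proof}

\subsection{A key estimate}
The next proposition says that a continuum which crosses a sufficiently wide annulus advances like the disc inside that annulus. The losses in space and time are bounded in local units and do not depend on $t$. No upper bound on $|\rho'|$ is required.

\begin{proposition}\label{prop:key}
For every $\eta\in(0,1)$ there are $L\ge1$ and $r_0$, depending only on $\eta$, with the following property. Let $r\ge r_0$ and $0<q\le2/r$, and suppose that $|\rho'|\ge\frac12q^{-3}$ on $[r-Lq,r]$. If a continuum $\cM$ meets both $\partial D_r$ and $\partial D_{r-Lq}$, then for all $t\ge Lq^2$ and all $y$,
\begin{equation}\label{key}
\P\big(\cR_t(\cM)\ge y\big)\ge\inf_{t-Lq^2\le s\le t}\P\big(\cR_s(D_{r-Lq})\ge y\big)-\eta .
\end{equation}
\end{proposition}
\begin{proof}
Fix an integer $N\ge3/\eta$, and put $A=69N$ and $J=A+69$. The constant $L\ge8J$ is chosen in Step 4, and $r_0$ is chosen last. Note that $\rho$ is monotone on $[r-Lq,r]$.

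\textbf{Step 1 -- Choosing a Window:} We find $g$ and $0<\delta\le q$ such that
\begin{gather}
[g-J\delta,g+J\delta]\subseteq[r-\tfrac34Lq,\ r-\tfrac14Lq],\label{w0}\\
\delta^2\,|\rho(g+\delta)-\rho(g-\delta)|\ge1,\label{w1}\\
\delta^2\,|\rho(g+J\delta)-\rho(g-J\delta)|\le8J.\label{w2}
\end{gather}
Start with $g=r-Lq/2$ and $\delta=q$, which satisfy \eqref{w1}. If \eqref{w2} fails, divide $[g-J\delta,g+J\delta]$ into $2J$ intervals of length $\delta$. On one of them, $\rho$ changes by more than $4/\delta^2$. Replace $g$ by its midpoint and $\delta$ by $\delta/2$; this preserves \eqref{w1}. Repeat as long as \eqref{w2} fails. All windows stay within distance $2Jq\le Lq/4$ of the first centre, so \eqref{w0} is preserved. The procedure terminates, because $\rho$ is bounded on this range and so \eqref{w1} cannot hold as $\delta\to0$.

From now on we use the coordinates of Section \ref{sec:coord} with radius $g$ and length $\delta$. The function $h=h_{g,\delta}$ is monotone on $[-J,J]$, and
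\[
|h|\le8J\ \text{ on }[-J,J],\qquad|h(1)-h(-1)|\ge1,\qquad0<\mu\le2 .
\]
Both $\delta$ and $1/\ell$ are uniformly small when $r_0$ is large.

Call a path with continuous polar coordinates $(R,\phi)$ a \emph{wave} if the values of $\phi$ at its ends differ by more than $4\pi$ and, for some $\beta\in\R$,
\begin{equation}\label{wave}
|R-g-A\delta\cos(\phi-\beta)|<69\,\delta\quad\text{along the path}.
\end{equation}
A wave lies outside $D_{g-J\delta}$, and hence outside $D_{r-Lq}$.

\textbf{Step 2 -- A Wave Keeps Up with the Disc:} We claim that every wave $\gamma$ satisfies
\begin{equation}\label{wavedisc}
\P\big(\cR_s(\gamma)<\cR_s(D_{r-Lq})\big)\le1/N\qquad\text{for all }s\ge0 .
\end{equation}
Let $\gamma_k=e^{2\pi ik/N}\gamma$, and let $\alpha=2\pi k/N$ with $0<k<N$. Lift $\gamma$ to a path $\tilde\gamma$ in the $(\phi,R)$-plane, and write $\tilde\gamma+\alpha'$ for its translate by $\alpha'$ in the $\phi$-direction.

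For $\alpha'\in\{\alpha,\alpha-2\pi\}$, the $\phi$-ranges of $\tilde\gamma$ and $\tilde\gamma+\alpha'$ share an interval of length greater than $2\pi$. The difference of the corresponding cosines in \eqref{wave} is a sinusoid of amplitude
\[
2A\delta\sin(\alpha/2)\ge4A\delta/N>2\cdot69\,\delta,
\]
and it attains both its extreme values in that interval. Each of the two paths has a subpath crossing the vertical strip between these two values of $\phi$. By \eqref{wave}, the subpaths are in opposite vertical order on the two sides of the strip. They therefore intersect.

Choose $z_1\in\tilde\gamma\cap(\tilde\gamma+\alpha)$ and $z_2\in\tilde\gamma\cap(\tilde\gamma+\alpha-2\pi)$. Follow $\tilde\gamma$ from $z_2$ to $z_1$, and then $\tilde\gamma+\alpha$ from $z_1$ to $z_2+2\pi$. The projection is a closed path in $\gamma_0\cup\gamma_k$ that winds once around $D_{r-Lq}$. After a rotation, the same holds for any two distinct copies. By Lemma \ref{lem:basic} (i),
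\[
\cR_s(\gamma_j)\vee\cR_s(\gamma_k)\ge\cR_s(D_{r-Lq})\qquad(0\le j<k<N).
\]
So the $N$ events $\{\cR_s(\gamma_k)<\cR_s(D_{r-Lq})\}$ are disjoint. They have equal probabilities, since $\varphi(s,e^{i\alpha}\omega,e^{i\alpha}x)=e^{i\alpha}\varphi(s,\omega,x)$ and Wiener measure is rotation invariant. This proves \eqref{wavedisc}.

\textbf{Step 3 -- Making a Wave:} Fix $\eps>0$ with $\eps+8J(33+A)\eps\le1/8$; note that $10\pi+\eps<33$. We claim that there is $\pi_0>0$, depending only on $N$, with the following property. Every path that crosses the annulus $\{|p|\le J\}$ has a subpath whose image is a wave with probability at least $\pi_0$, at one of the two times $\eps\delta^2$ and $(10\pi+\eps)\delta^2$.

Take a subpath in $\{-2\le p\le68\}$ that joins height $-2$ to height $68$, and choose $\chi_0$ continuously along it. Set $s_0=0$ if the phases of its ends differ by at least $5\pi$, and $s_0=10\pi$ otherwise. Let $U$ vanish on $[0,s_0]$ and increase linearly from $0$ to $A$ on $[s_0,s_0+\eps]$. Wiener measure has full support, so the event
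\[
\sup_{s\le s_0+\eps}|B(s)-U(s)|<\eps
\]
has probability at least some $\pi_0>0$ for both choices of $s_0$. Work on this event, where $\int_0^{s_0+\eps}|B|\,\dd s\le(33+A)\eps$. For every point of the subpath and $s\le s_0+\eps$, as long as $|V|\le J$, equation \eqref{V} gives
\begin{equation}\label{track}
\big|V(s)-(p_0-\mu s)-e^{i\chi(s)}U(s)\big|\le\eps+33\,\delta^2J+8J(33+A)\eps\le\tfrac14,
\end{equation}
provided $r_0$ is large. Since $|p_0-\mu s|\le68$, it follows that $|V|\le A+68+\frac14<J$. So \eqref{track} holds on the whole interval, and the subpath survives. Increasing $r_0$ and using \eqref{flat}, we may also assume
\begin{equation}\label{flat2}
0\le p-\re V\le\tfrac14,\qquad|\arg(\ell+V)|\le\tfrac1{4A}.
\end{equation}

During $[0,s_0]$, the upper end has height at least $68-66-\frac14>1$, and the lower end has height at most $-2+\frac12<-1$. Their phase difference therefore changes monotonically at rate at least $1$. For either choice of $s_0$, it is at least $5\pi$ in modulus at time $s_0$. In the remaining time it changes by at most $16J\eps<1$.

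By \eqref{frame}, the polar angle at the final time is $\phi=\beta-\chi+\arg(\ell+V)$, where $\beta=-\rho(g)\delta^2(s_0+\eps)$. So the angles of the two ends differ by more than $5\pi-2>4\pi$. Moreover, \eqref{track} and \eqref{flat2} give
\[
|p-A\cos(\phi-\beta)|\le|p-\re V|+|\re V-A\cos\chi|+A|\arg(\ell+V)|\le68+\tfrac34 .
\]
Thus the image is a wave.

\textbf{Step 4 -- Repeating the Attempt:} Choose $n$ with $(1-\pi_0)^n\le\eta/3$. Then choose $L\ge8J\vee33n$ so large that a given solution started in $D_r$ changes its modulus by $Lq/4$ within time $33nq^2$ with probability at most $\eta/6$. This is possible by Lemma \ref{lem:basic} (iii), because the deterministic change is at most $33nq^2r\le66nq$, and $33nq^2\le1$ for large $r_0$.

Suppose first that $\cM$ is a path from $\partial D_{r-Lq}$ to $\partial D_r$. Start an attempt as in Step 3 at each time $33k\delta^2$, $0\le k<n$. This gives $2n$ deterministic inspection times, all at most $Lq^2$. Let $\sigma$ be the first of them at which $\cM$ has blown up or its image has a subpath that is a wave, and let $\sigma=\infty$ if there is none. Containing a wave is an open condition on a path, so $\sigma$ is a stopping time.

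By \eqref{w0}, the ends of $\cM$ stay on opposite sides of $\{|p|\le J\}$ during all attempts, except with probability $\eta/3$. If they are on opposite sides when an attempt begins, that attempt succeeds with conditional probability at least $\pi_0$. Hence $\P(\sigma=\infty)\le2\eta/3$. On $\{\sigma<\infty\}$, the Markov property and \eqref{wavedisc} show that $\P(\cR_t(\cM)\ge y\mid\cF_\sigma)$ is at least the infimum in \eqref{key} minus $1/N$. This proves \eqref{key} for paths.

For a general continuum, join a point of $\cM\cap\partial D_{r-Lq}$ to a point of $\cM\cap\partial D_r$ by a path $\gamma^{(m)}$ in the $1/m$-neighbourhood of $\cM$, which is open and connected. If $\cR_t(\cM)<\infty$, then $\varphi_t$ is defined and continuous near $\cM$. So in all cases $\limsup_m\cR_t(\gamma^{(m)})\le\cR_t(\cM)$. Fatou's lemma gives $\P(\cR_t(\cM)\ge y)\ge\limsup_m\P(\cR_t(\gamma^{(m)})\ge y)$, which completes the proof.
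\end{proof}

\subsection{Expansion Estimate}
\begin{lemma}\label{lem:checkL}
There is a universal constant $v_0\in(0,1]$ such that an admissible pair $(q,b)$ with $b>0$ is a lower pair in each of the following cases:
\begin{enumerate}
\item[(i)] $|\rho'|\ge q^{-3}$ for large $r$, and $\limsup_{r\to\infty}q(r)(b(r)+r)<v_0$;
\item[(ii)] $|\rho'|=q^{-3}$ for large $r$, and $\limsup_{r\to\infty}q(r)(b(r)+r)<v_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q=q(r)$ and $\mu=rq$. In both cases $\mu\le2$ for large $r$. Since $|q'|\le Cq$ and $q\to0$, for any fixed $L$ we also have $|\rho'|\ge\frac12q^{-3}$ on $[r-Lq,r]$ for large $r$. So Proposition \ref{prop:key} is applicable. For $\cM$ as in \eqref{L}, put
\[
Y=\frac{\cR_{Tq^2}(\cM)-r}q+\mu T .
\]
We have $(Y-\mu T)\wedge H\ge(Y\wedge H)-\mu T$. It therefore suffices to find $v>\limsup q(b+r)$ and $T,H,L$ such that
\begin{equation}\label{goal}
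\E[Y\wedge H]\ge vT\quad\text{for all large $r$ and all such $\cM$}.
\end{equation}
Lemma \ref{lem:basic} (iii), applied to a point of $\cM\cap\partial D_r$, gives $Y\ge\zeta:=q^{-1}\re O_{Tq^2}$. The variable $\zeta$ is centred Gaussian. Its variance is at most $T$ and tends to $T$ as $r\to\infty$.

(i) Take $L$ from Proposition \ref{prop:key} with $\eta=1/100$, and set $T=100L^2$. By Lemma \ref{lem:basic} (ii), $\cR_s(D_{r-Lq})\ge r-Lq-rTq^2$ for all $s\le Tq^2$. So \eqref{key} gives $\P(Y<-L)\le1/100$. Since $(2\pi)^{-1/2}>0.3$, we can choose $H$ with $\E[\zeta^+\wedge H]\ge0.3\sqrt T$ for large $r$. Now
\[
Y\wedge H\ge(\zeta^+\wedge H)-L-|\zeta|\,\mathbf 1_{\{Y<-L\}}.
\]
By the Cauchy--Schwarz inequality, $\E[Y\wedge H]\ge(0.3-0.1-0.1)\sqrt T=L$. This is \eqref{goal} with $v=v_0:=1/(100L)$.

(ii) Choose $v,v'$ with $\limsup q(b+r)<v<v'<v_*$, and then $\eta$ with $(1-2\eta)v'>v$. Take the corresponding $L$ from Proposition \ref{prop:key}. By Lemma \ref{lem:speed} (ii), we can fix $T\ge L$ so large that $(1-2\eta)v'T-\sqrt T\ge vT$ and
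\[
\P(M_s\ge v'T+L+1)\ge1-\eta/2\qquad(T-L\le s\le T).
\]
The functions $h_{r-Lq,\,q}$ converge locally uniformly to $p\mapsto\pm p$, the sign being that of $\rho'$. Apply Lemma \ref{lem:limit} along subsequences on which $\mu$ converges, and use Lemma \ref{lem:speed} (i). For all large $r$ and all $s\in[T-L,T]$, this yields
\[
\P\Big(\frac{\cR_{sq^2}(D_{r-Lq})-(r-Lq)}q+\mu s\ge v'T+L\Big)\ge1-\eta .
\]
On this event, $\cR_{sq^2}(D_{r-Lq})\ge r+(v'-\mu)Tq$. So \eqref{key} gives $\P(Y\ge v'T)\ge1-2\eta$. With $H=v'T$,
\[
\E[Y\wedge H]\ge(1-2\eta)v'T-\E|\zeta|\ge vT. \qedhere
\]
\end{proof}

\subsection{Proof of the remaining statements}\label{sec:proofs}
We first record how to treat small continua. Suppose that a lower pair exists and that $r|\rho'(r)|\to\infty$. Let $\cM$ be a continuum and let $R$ be large. By Lemma \ref{lem:sep}, there is a time at which, with positive probability, $\cM$ has either blown up or has an image that meets $D_1$ and has radius at least $R$. Corollary \ref{cor:escape} (i) and the Markov property then give
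\begin{equation}\label{small}
\P\Big(\liminf_{t\to\infty}\frac{\log\cR_t(\cM)}t>0\Big)>0,\quad\text{and}\quad\P(\tau^\star(\cM)<\infty)>0\ \text{ if }\int^\infty\frac{\dd r}{b}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC} (b)]
Set $K^*=(3/v_0)^3$, $q(r)=v_0/(3r)$ and $b(r)=r$. Then $|\rho'|\ge q^{-3}$ for large $r$, and $q(b+r)=2v_0/3$. By Lemma \ref{lem:checkL} (i), this is a lower pair. Apply Corollary \ref{cor:escape} (i) and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (c)]
The function $f(r)=(\inf_{s\ge r}|\rho'(s)|)^{-1/3}$ is positive, continuous, non-increasing and integrable on some half-line $[r^*,\infty)$. Extend it by $f(r^*)$ to the left of $r^*$, and set
\[
q(r)=\int_0^\infty e^{-u}f(r-u)\,\dd u,\qquad b=\frac{v_0}{2q}.
\]
Then $q\ge f$ and $q'=f-q\in[-q,0]$. By Fubini's theorem $\int^\infty q\,\dd r<\infty$, and monotonicity gives $rq(r)\to0$. So $(q,b)$ is admissible, $|\rho'|\ge q^{-3}$ and $q(b+r)\to v_0/2$. By Lemma \ref{lem:checkL} (i) it is a lower pair, with $\int^\infty\dd r/b<\infty$. Corollary \ref{cor:escape} (i) shows that $\tau^\star(D_R)\to0$ in probability as $R\to\infty$, and hence almost surely by monotonicity. The statement about continua is \eqref{small}.
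\end{proof}

\begin{proof}[Proof that $K_*<\infty$]
The function $\rho(r)=K^*r^4/4$ satisfies \eqref{Reg}, and its flow has no weak set attractor by Theorem \ref{thmC} (b). By Theorem \ref{thmA} (a), it cannot satisfy \eqref{Sub}. Hence $K_*\le K^*$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} (b) and \ref{thmB}]
Set $q=|\rho'|^{-1/3}$ for large $r$, so that $b_*=v_*/q-r$. Condition \eqref{Super} says that $\limsup rq(r)<v_*$, so $c\le qb_*\le v_*$ for large $r$. Together with \eqref{Reg}, it also gives $|\rho''|\le C|\rho'|$. Hence $|q'|\le Cq$ and $|b_*'|\le Cb_*$. For $\eta\in(0,1)$, the functions $b_\pm=(1\pm\eta)b_*$ therefore form admissible pairs with $q$, and
\[
q\,(b_\pm+r)=v_*\pm\eta\,qb_* .
\]
By Lemma \ref{lem:checkL} (ii), $(q,b_-)$ is a lower pair. Corollary \ref{cor:escape} (i) proves Theorem \ref{thmA} (b). By \eqref{small}, every continuum escapes with positive probability.

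Since $h_{r,q(r)}$ converges locally uniformly to $p\mapsto\pm p$, Lemma \ref{lem:checkU} shows that $(q,b_+)$ is an upper pair. Let $\cM$ be a continuum and $j\ge\rad(\cM)$. If $\tau_j<\infty$, then $\varphi_{\tau_j}(\cM)\subseteq D_j$. Lemma \ref{lem:upper} (i), the strong Markov property and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{slow}
\tau_{j+1}-\tau_j\ge\frac{1-\eta}{1+\eta}\int_j^{j+1}\frac{\dd r}{b_*(r)}\qquad\text{for all large $j$ with }\tau_j<\infty .
\end{equation}
On the event of escape, Corollary \ref{cor:escape} (ii) gives, almost surely for all large $j$,
\[
\tau_{j+1}-\tau_j\le\frac{1+\eta}{1-\eta}\int_j^{j+1}\frac{\dd r}{b_*(r)},\qquad j-1<\cR_t(\cM)\le j+1\ \text{ on }[\tau_j,\tau_{j+1}].
\]
Letting $\eta\to0$ along a sequence proves Theorem \ref{thmB} (b).

Finally, $1/b_*\asymp|\rho'|^{-1/3}$. If the integral of this function diverges, then \eqref{slow} gives $\tau^\star(D_n)=\infty$ almost surely for every $n$, so the flow is strongly complete. If it converges, \eqref{small} shows that the flow is not strongly complete. This proves Theorem \ref{thmB} (a).
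\end{proof}

\end{document}
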